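\documentclass[11pt]{amsart}

\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cp}[1]{\CC\PP^{#1}}

\title[Markov numbers and Lagrangian pinwheels]{Markov numbers and Lagrangian pinwheels\\ without holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Evans and Smith that $\cp{2}$ contains at most three disjoint Lagrangian pinwheels, and that their types come from a Markov triple. We deduce the whole theorem, by elementary arithmetic, from one inequality: in the rational blow-up, a cohomology class of degree strictly between $0$ and $3$ has nonpositive arithmetic genus. This inequality is an immediate consequence of the wall-crossing formula and Taubes's constraint on Seiberg--Witten classes. No pseudoholomorphic curves are used.
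\end{abstract}

\maketitle

\section{Introduction}

\begin{dfn}
A {\em Markov triple} is a solution in positive integers of
\[p_1^2+p_2^2+p_3^2=3p_1p_2p_3.\]
\end{dfn}

Hacking and Prokhorov \cite{HP}, following Manetti \cite{Manetti}, showed that these triples classify the $\QQ$-Gorenstein degenerations of $\cp{2}$ with quotient singularities. The singularities that occur are Wahl singularities $\frac{1}{p^2}(1,pq-1)$, with $0<q<p$ coprime. The Milnor fibre of such a singularity is a rational homology ball $B_{p,q}$, whose Lagrangian skeleton is the {\em pinwheel} $L_{p,q}$. Our purpose is to give a simpler proof of the symplectic version of this classification.

\begin{thm}[Evans--Smith {\cite[Theorem 1.2]{ES}}]\label{thm:main}
Suppose that $\cp{2}$ contains pairwise disjoint symplectically embedded balls $B_{p_i,q_i}$, or pairwise disjoint Lagrangian pinwheels $L_{p_i,q_i}$, for $i=1,\ldots,N$. Then $N\leq 3$, and the following hold.
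\begin{enumerate}
\item[A.] For $N=1$, there is a Markov triple $(p_1,b,c)$ with $q_1\equiv\pm 3b/c\bmod p_1$.
\item[B.] For $N=2$, there is a Markov triple $(p_1,p_2,c)$ with $q_1\equiv\pm 3p_2/c\bmod p_1$ and $q_2\equiv\pm 3p_1/c\bmod p_2$.
\item[C.] For $N=3$, the triple $(p_1,p_2,p_3)$ is Markov, and $q_i\equiv\pm 3p_j/p_k\bmod p_i$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}
\end{thm}

\begin{rmk}
We know of two earlier proofs. Both stretch the neck around the balls and analyse the limits of holomorphic lines. Evans and Smith regard the limits as orbifold curves. They use the orbifold adjunction and dimension formulae, transversality, Puiseux expansions at the singular points, and Rosenberger's classification of Markov-type equations. Adaloglou, Brendel, Evans, Hauber and Schlenk \cite[Section 5.4]{ABEHS} avoid orbifold curves by closing up the limits in a resolution and studying adjunction there.

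We also work in a resolution, but only with its cohomology, so there are no limits to take and no configurations of curves to classify. In their place we quote one general fact of Seiberg--Witten theory from 1995 (Theorem \ref{thm:sw}), and apply it once. It does not depend on the equivalence of Seiberg--Witten and Gromov invariants. The only fact we quote about Markov triples is that their entries are pairwise coprime.
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. Bounding the genus of a divisor $D$ by observing that $K+D$ cannot be effective is a standard device in the study of log del Pezzo surfaces. The subdivision rule in Lemma \ref{lma:split} is Springborn's rule for Markov fractions \cite{Springborn}. These fractions are the slopes of exceptional bundles on $\cp{2}$ (see \cite{Veselov}), and the idea of trapping a rational number between them goes back to Dr\'ezet and Le Potier \cite{DLP}. That the congruence $q^2\equiv-9\bmod p$ needs only topology was shown by Lisca and Parma \cite{LP}. What we believe to be new is that the genus bound alone implies Theorem \ref{thm:main}.
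\end{rmk}

Here is how the argument runs. A smooth plane curve of degree $x$ has genus
\[P(x)=\tfrac12(x-1)(x-2).\]
If we replace each ball by the resolution of its Wahl singularity, then classes of fractional degree $x$ appear. Their genus is $P(x)$ plus an explicit sum of fractional parts for each ball, and it cannot be positive if $0<x<3$. For one ball, Hermite's identity turns this into $p^2+b^2+c^2\leq 3pbc$, where $b$ and $c$ come from a rational approximation to a fraction of denominator $p$. A suitable approximation satisfies the opposite inequality, and the Markov equation follows. For several balls, we take the triple $(p,b,c)$ of the largest and compare with the same genus formula on $\CC\PP(p^2,b^2,c^2)$. Averaging shows that every other $p_i$ is $b$ or $c$.

\subsection*{Outline}

Section \ref{sct:balls} computes the cohomology of the complement of the balls. Section \ref{sct:genus} proves the genus bound. Section \ref{sct:arith} deduces Theorem \ref{thm:main}, treating one ball in Theorem \ref{thm:one} and a second ball in Theorem \ref{thm:two}.

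\section{Rational homology balls and their complements}\label{sct:balls}

\subsection{Pinwheels and their neighbourhoods}

We recall the basic properties of $B_{p,q}$; see \cite[Section 2]{ES} for the definitions. Let $\Gamma_{p,q}$ be the group of $p^2$-th roots of unity, acting on $\CC^2$ with weights $(1,pq-1)$. The ball $B_{p,q}$ is a Liouville domain with contact boundary $\Sigma_{p,q}=S^3/\Gamma_{p,q}$. After shrinking it along the Liouville flow, we may identify a collar of its boundary symplectically with a collar of a round sphere in $\CC^2/\Gamma_{p,q}$. Exchanging the coordinates of $\CC^2$ replaces $q$ by $p-q$, and $B_{p,q}\cong B_{p,p-q}$.

The ball retracts onto $L_{p,q}$, which is a disc attached to a circle by a map of degree $p$. Hence $H^1(B_{p,q};\ZZ)=0$ and $H^2(B_{p,q};\ZZ)\cong\ZZ/(p)$. By a theorem of Khodorovskiy \cite[Lemmas 3.3, 3.4]{Kh}, every neighbourhood of a Lagrangian $(p,q)$-pinwheel contains a symplectic copy of $B_{p,q}$. It is therefore enough to prove Theorem \ref{thm:main} for balls.

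We identify $H^2(\Sigma_{p,q};\ZZ)$, and the local class group of the singularity, with $\ZZ/(p^2)$: the residue $m$ corresponds to the line bundle of weight $m$, or to the divisor $m\{z_1=0\}$. The tangent bundle of $\CC^2/\Gamma_{p,q}$ then has first Chern class $1+(pq-1)=pq$ along $\Sigma_{p,q}$.

\subsection{Topology of the complement}

Fix disjoint balls $B_i\cong B_{p_i,q_i}$ in $\cp{2}$, with boundaries $\Sigma_i$. Let $B$ be their union, let $V$ be the closure of its complement, and put $\Delta=\prod p_i$. Let $H$ be the hyperplane class, and scale the symplectic form so that $[\omega]=H$. A fraction whose denominator is prime to $n$ will be read modulo $n$ in the usual way.

\begin{lma}[compare {\cite[Section 2.4]{ES}}]\label{lma:top}\leavevmode
\begin{enumerate}
\item[(a)] The $p_i$ are pairwise coprime.
\item[(b)] The group $H^2(V;\ZZ)$ is infinite cyclic, and consists of the classes $xH$ with $x\in\frac1\Delta\ZZ$.
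\item[(c)] There is a unit $e_i\in\ZZ/(p_i^2)$, with $3e_i\equiv q_i\bmod p_i$, such that $xH$ restricts to $e_ip_ix\in\ZZ/(p_i^2)$ on $\Sigma_i$.
\end{enumerate}
\end{lma}
\begin{proof}
The class $c_1(\cp{2})=3H$ restricts on $\Sigma_i$ to $p_iq_i$, which has order $p_i$. So $H$ generates $H^2(B_i;\ZZ)$.

(a) If a prime $\ell$ divides $p_i$, it follows that $B_i$ contains a mod $\ell$ cycle on which $H$ is nonzero. Any two such cycles in $\cp{2}$ intersect, so $\ell$ divides no other $p_j$.

(b) By (a), the map $H^2(\cp{2};\ZZ)\to H^2(B;\ZZ)\cong\ZZ/(\Delta)$ is onto. By the exact sequence of the pair and duality, its cokernel is $H_1(V;\ZZ)$ and its kernel is $H_2(V;\ZZ)$. Thus $H_1(V;\ZZ)=0$, and $H_2(V;\ZZ)$ is freely generated by a class of degree $\Delta$. Now apply universal coefficients.

(c) Let $e_i$ be the restriction of $H/p_i$. The formula follows by linearity. Taking $x=3$ gives $3e_i\equiv q_i\bmod p_i$, so $e_i$ is a unit.
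\end{proof}

\section{Resolutions}\label{sct:genus}

\subsection{The correction term}

We write $\{y\}\in[0,1)$ for the fractional part of $y$, and put $\phi(t)=\frac12t(1-t)$.

\begin{dfn}
Write $m\in\ZZ/(p^2)$ as $m=r+pl$ with $0\leq r<p$, and set
\begin{equation}\label{eq:delta}
\delta(m)=\delta_{p,q}(m)=\frac{r^2}{2p^2}+\sum_{j=0}^{r-1}\left(\left\{\frac{l+jq}{p}\right\}-\frac12\right).
\end{equation}
This depends only on $q$ modulo $p$, and vanishes when $p$ divides $m$. For $p=1$ we set $\delta=0$.
\end{dfn}

\begin{lma}\label{lma:delta}
Fix $0\leq r<p$.
\begin{enumerate}
\item[(a)] The mean of $\delta(r+pl)$ over $l\in\ZZ/(p)$ is $-\phi(r/p)$, which lies in $[-\frac18,0]$.
\item[(b)] We have $\delta(m+pq)-\delta(m)\equiv mq/p\bmod 1$. If $r\neq0$, the function $l\mapsto\delta(r+pl)$ has least period $p$.
\item[(c)] If $r\neq 0$ and $q/p\equiv a/r-\varepsilon\bmod 1$, with $\gcd(a,r)=1$ and $\varepsilon\geq0$, then
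\[\delta(r+pl)\geq\frac{r^2}{2p^2}-\frac12-\frac{r(r-1)}{2}\varepsilon+\left\{\frac{rl}{p}\right\}.\]
\end{enumerate}
\end{lma}
\begin{proof}
(a) Each term of the sum in \eqref{eq:delta} has mean $-1/(2p)$.

(b) The difference telescopes to $\{(l+rq)/p\}-\{l/p\}$, which gives the congruence. If $r\neq0$, this difference is negative precisely when $l$ lies in a certain nonempty proper interval of $\ZZ/(p)$. No nonzero translation preserves such an interval.

(c) We have $\{(l+jq)/p\}\geq\{l/p+ja/r\}-j\varepsilon$, and $ja$ runs through the residues modulo $r$. Now sum over $j$, using Hermite's identity $\sum_{j=0}^{r-1}\left(\{y+j/r\}-\frac12\right)=\{ry\}-\frac12$.
\end{proof}

\subsection{Riemann--Roch}

The function $\delta$ is the usual Riemann--Roch correction for a cyclic quotient singularity \cite[Section 8]{Reid}, written out in the Wahl case. We include the derivation in order to fix the signs. Let $\pi\colon U\to\CC^2/\Gamma_{p,q}$ be the minimal resolution. The space $H^2(U;\QQ)$ is spanned by the exceptional curves, and its intersection form is negative definite.

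\begin{lma}\label{lma:rr}\leavevmode
\begin{enumerate}
\item[(a)] Each $m\in H^2(\Sigma_{p,q};\ZZ)$ extends to a class $\Theta_m\in H^2(U;\ZZ)$ with $\frac12\Theta_m\cdot(\Theta_m+K_U)=\delta(m)$.
\item[(b)] Let $Y$ be a projective surface with only Wahl singularities, of types $(p_i,q_i)$, and let $D$ be a Weil divisor with local classes $m_i$. Then
\[\chi(\OO_Y(-D))=\chi(\OO_Y)+\tfrac12D\cdot(D+K_Y)+\sum\delta_{p_i,q_i}(m_i).\]
\end{enumerate}
\end{lma}
\begin{proof}
Let $\mathcal{F}=\OO(-m\{z_1=0\})$, and let $-\Theta_m$ be the Chern class of the line bundle $(\pi^*\mathcal{F})^{\vee\vee}$. This bundle has direct image $\mathcal{F}$. Its $R^1\pi_*$ vanishes, because it is generated by sections outside a finite set and the singularity is rational. Riemann--Roch on the resolution of $Y$ therefore gives (b), with $\theta(m)=\frac12\Theta_m\cdot(\Theta_m+K_U)$ in place of $\delta(m)$. It remains to show that $\theta=\delta$.

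Take for $Y$ a toric compactification of $\CC^2/\Gamma_{p,q}$ with no other singularity. The closure $Z\cong\cp{1}$ of $\{z_1=0\}$ satisfies $Z\cdot(Z+K_Y)=-1-1/p^2$. For $m\geq 0$, the quotient $\OO_Y(-mZ)/\OO_Y(-(m+1)Z)$ is a line bundle on $Z$. At the origin it is generated by the invariant monomial $z_1^mz_2^k$, where $0\leq k<p^2$ and $k\equiv m(1+pq)\bmod p^2$. Its $p^2$-th power thus maps to $\OO_Y(-p^2mZ)|_Z$ with cokernel of length $k$, so its degree is $-mZ^2-k/p^2$. Comparing the formulae for $D=mZ$ and $D=(m+1)Z$, with $m=r+pl$, we get
\[\theta(m+1)-\theta(m)=\frac{k}{p^2}-\frac12+\frac1{2p^2}=\frac{2r+1}{2p^2}+\left\{\frac{l+rq}{p}\right\}-\frac12.\]
These are also the increments of $\delta$. (For $r=p-1$, note that the right-hand side of \eqref{eq:delta} vanishes at $r=p$.) Finally, $\theta(0)=0=\delta(0)$.
\end{proof}

\subsection{The genus bound}

We use the following standard theorem.

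\begin{thm}[\cite{KM,LL,Taubes}; see also \cite{MS}]\label{thm:sw}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold with $b_1=0$, $b^+=1$ and canonical class $K$. If $E\in H^2(M;\ZZ)$ satisfies $E\cdot(E-K)\geq0$, then $E\cdot[\omega]\geq0$ or $(K-E)\cdot[\omega]\geq0$.
\end{thm}

Indeed, by the wall-crossing formula \cite{KM,LL} and conjugation symmetry, one of $E$ and $K-E$ has nonzero Seiberg--Witten invariant in the chamber determined by $\omega$. By \cite{Taubes}, such a class pairs nonnegatively with $[\omega]$.

\begin{thm}\label{thm:genus}
With the notation of Lemma \ref{lma:top}, the number
\[g(x)=P(x)+\sum_{i=1}^N\delta_{p_i,q_i}(e_ip_ix)\]
is an integer for every $x\in\frac1\Delta\ZZ$. If $0<x<3$ then $g(x)\leq0$.
\end{thm}
\begin{proof}
Let $M=V\cup\bigcup U_i$ be the rational blow-up, where $U_i$ is the compact region bounded by $\Sigma_i$ in the minimal resolution of $\CC^2/\Gamma_{p_i,q_i}$. It has symplectic forms $\omega_\varepsilon$ which equal $\omega$ on $V$, are K\"ahler on each $U_i$, and give the exceptional curves area $O(\varepsilon)$. This is the usual symplectic resolution (see \cite{CFM} or \cite[Section 2.2]{JP}): one flattens the potential $|z|^2$ near the origin, and adds $\varepsilon$ times a closed $(1,1)$-form which is supported inside $U_i$ and is positive where the flattened form degenerates.

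The $\Sigma_i$ are rational homology spheres, so $b_1(M)=0$ and there is an orthogonal splitting
\[H^2(M;\QQ)=\QQ H\oplus\bigoplus H^2(U_i;\QQ),\qquad H\cdot H=1.\]
Hence $b^+(M)=1$, the canonical class is $K=-3H+\sum K_{U_i}$, and $[\omega_\varepsilon]\to H$ as $\varepsilon\to0$.

The classes $xH$ on $V$ and $\Theta_{e_ip_ix}$ on $U_i$ agree on $\Sigma_i$. By Mayer--Vietoris they are the restrictions of a class $A\in H^2(M;\ZZ)$, and Lemma \ref{lma:rr}(a) gives
\[g(x)=1+\tfrac12A\cdot(A+K).\]
This is an integer because $K$ is characteristic. If it is positive, Theorem \ref{thm:sw} applies to $E=-A$. Letting $\varepsilon\to0$, we find that $-x\geq0$ or $x-3\geq0$.
\end{proof}

\section{Classes of low degree}\label{sct:arith}

\subsection{Standing notation}

Let $p$ be the largest of the $p_i$. Write $q$ and $e$ for the corresponding $q_i$ and $e_i$, and put $\delta=\delta_{p,q}$. Note that the $i$th ball contributes nothing to $g(x)$ if the denominator of $x$ is prime to $p_i$.

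The entries of a Markov triple $(a,b,c)$ are pairwise coprime \cite[Chapter 3]{Aigner}. Since $b^2+c^2\equiv0\bmod a$, it follows that $b/c\equiv-c/b\bmod a$ and that $3$ does not divide $a$.

\subsection{Markov intervals}

\begin{dfn}
An interval $[k_1/c_1,k_2/c_2]\subset[0,1]$, with endpoints in lowest terms, is a {\em Markov interval} if $(c_1,c_2,k_2c_1-k_1c_2)$ is a Markov triple. Equivalently, its length $\xi$ satisfies
\begin{equation}\label{eq:length}
3\xi-\xi^2=c_1^{-2}+c_2^{-2}.
\end{equation}
\end{dfn}

\begin{lma}\label{lma:split}
Every Markov interval $[k_1/c_1,k_2/c_2]$ is divided into two Markov intervals by a reduced fraction $k_3/c_3$ such that $(c_1,c_2,c_3)$ is a Markov triple, $k_2c_3-k_3c_2=c_1$, and $2c_1c_2\leq c_3<3c_1c_2$.
\end{lma}
\begin{proof}
Let $d=k_2c_1-k_1c_2$, so that $0<d\leq c_1c_2$. Put
\[c_3=\frac{c_1^2+c_2^2}{d}=3c_1c_2-d,\qquad k_3=\frac{k_1c_1+k_2c_2}{d}.\]
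The numbers $d$ and $c_3$ are the two roots of $t^2-3c_1c_2t+c_1^2+c_2^2$, so $(c_1,c_2,c_3)$ is a Markov triple. Expanding gives $k_3c_1-k_1c_3=c_2$ and $k_2c_3-k_3c_2=c_1$. As $c_1$ and $c_2$ are coprime, these identities show that $k_3$ is an integer prime to $c_3$. They also show that both subintervals are Markov.
\end{proof}

\subsection{The case of one ball}

\begin{thm}\label{thm:one}
After replacing $q$ by $p-q$ if necessary, there is a Markov triple $(p,b,c)$ with
\[2bc\leq p<3bc\qquad\text{and}\qquad e\equiv c/b\bmod p^2.\]
In particular, $q\equiv3c/b\bmod p$.
\end{thm}
\begin{proof}
We have $P(x+3)-P(x)=3x$. Since $g(\frac1p+3)-g(\frac1p)$ is an integer, Lemma \ref{lma:delta}(b) gives $3+eq\equiv0\bmod p$. As $q\equiv3e$ is a unit modulo $p$, this means that $e^2\equiv-1\bmod p$.

Let $0<u<p$ be the residue of $e\equiv q/3$ modulo $p$. Consider the Markov intervals which contain $u/p$ and have both denominators less than $p$. There are finitely many, and $[0,1]$ is one. Let $[k_1/c_1,k_2/c_2]$ be a shortest one, and divide it at $k_3/c_3$ by Lemma \ref{lma:split}. By minimality, $c_3\geq p$. Replacing $q$ by $p-q$ reflects the picture about $\frac12$, so we may assume that
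\[\frac{k_3}{c_3}\leq\frac up<\frac{k_2}{c_2}.\]
Put $c=c_2$ and $b=k_2p-uc$. The distance from $u/p$ to $k_2/c$ is $b/(pc)$, and is at most the length $c_1/(c_3c)$ of $[k_3/c_3,k_2/c]$. In particular $0<b\leq c_1<p$. The function $3\xi-\xi^2$ is strictly increasing on $[0,1]$, so \eqref{eq:length} gives
\begin{equation}\label{eq:close}
\frac{3b}{pc}-\frac{b^2}{p^2c^2}\leq\frac1{c^2}+\frac1{c_3^2}\leq\frac1{c^2}+\frac1{p^2}.
\end{equation}
Hence $p^2+b^2+c^2\geq3pbc$.

We now apply the genus bound in degree $b/p$. Since $eb\equiv-u^2c\equiv c\bmod p$, we can write $eb=c+pl$. Moreover
\[\frac qp\equiv\frac{3u}{p}=\frac{3k_2}{c}-\frac{3b}{pc}\mod 1,\]
and $3k_2$ is prime to $c$. Theorem \ref{thm:genus} and Lemma \ref{lma:delta}(c) therefore give
\[0\geq P\left(\frac bp\right)+\delta(c+pl)\geq\frac{p^2+b^2+c^2-3pbc}{2p^2}+\left\{\frac{cl}{p}\right\}.\]
Both terms on the right are nonnegative, so both vanish. The first shows that $(p,b,c)$ is a Markov triple and that equality holds throughout \eqref{eq:close}. So $p=c_3$ and $b=c_1$, whence $2bc\leq p<3bc$. The second shows that $p$ divides $l$, so $eb\equiv c\bmod p^2$.
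\end{proof}

\subsection{The case of several balls}

Fix the triple $(p,b,c)$ of Theorem \ref{thm:one}, and let $W=\CC\PP(p^2,b^2,c^2)$. The Markov equation gives $c^2/b^2\equiv p(3c/b)-1\bmod p^2$, and similarly for permutations of the triple. So the coordinate points of $W$ are Wahl singularities (or smooth points) of types
\[(p,q),\qquad(b,3c/p),\qquad(c,3b/p),\]
where we take for $z_1$ the coordinate of weight $b^2$, $p^2$, $p^2$ respectively. The local classes of $\OO(n)$ at these points are $n/b^2$, $n/p^2$, $n/p^2$.

Let $(p',q',e')$ be the data of another ball, so that $2\leq p'<p$. For $x\in\frac1{pp'}\ZZ$ and $y=\frac{n}{pbc}\in\frac1{pbc}\ZZ$, put
\[\alpha(x)=\delta_{p',q'}(e'p'x),\qquad\beta(y)=\delta_{b,3c/p}(n/p^2),\qquad\gamma(y)=\delta_{c,3b/p}(n/p^2).\]
Adding $1/p$ to $x$ and $y$ changes the three arguments by unit multiples of $p'$, $b$ and $c$. So along a progression of step $1/p$, the functions $\alpha$, $\beta$, $\gamma$ have periods $p'$, $b$, $c$, and Lemma \ref{lma:delta}(a) gives their means.

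\begin{lma}\label{lma:compare}
If $x\in\frac1{pp'}\ZZ$ and $y\in\frac1{pbc}\ZZ$ lie in $(0,3)$, and $y-x\in\frac{p}{p'bc}\ZZ$, then
\[P(x)+\alpha(x)\leq P(y)+\beta(y)+\gamma(y).\]
\end{lma}
\begin{proof}
On $W$ we have $\OO(1)^2=(pbc)^{-2}$ and $K_W=\OO(-3pbc)$, and $\OO(-n)$ has no cohomology for $0<n<3pbc$ \cite[Section 1.4]{Dolgachev}. Also $n/b^2\equiv epy\bmod p^2$, by Theorem \ref{thm:one}. So Lemma \ref{lma:rr}(b) and Theorem \ref{thm:genus} give
\[P(y)+\delta(epy)+\beta(y)+\gamma(y)=0\geq P(x)+\delta(epx)+\alpha(x).\]
By hypothesis $px\equiv py\bmod p^2$, so the two $\delta$ terms cancel.
\end{proof}

\begin{thm}\label{thm:two}
Either $p'=b$ and $q'\equiv\pm3p/c\bmod p'$, or $p'=c$ and $q'\equiv\pm3p/b\bmod p'$.
\end{thm}
\begin{proof}
{\em Step 1: $p'$ divides $bc$.} Otherwise $\operatorname{lcm}(p',bc)=sbc$ with $s\geq2$. Put
\[\eta=\frac{\lfloor s/2\rfloor}{s}\cdot\frac{p}{bc}.\]
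Since $2bc\leq p<3bc$, we have $\frac23\leq\eta<\frac32$. We also have $\eta bc/p\leq\frac12$. As $\eta$ lies in $\frac1{psbc}\ZZ=\frac1{pp'}\ZZ+\frac1{pbc}\ZZ$, there is an $x_0\in\frac1{pp'}\ZZ$ with $x_0+\eta\in\frac1{pbc}\ZZ$. We may take $0<x_0\leq1/p$. Consider the pairs
\[x=x_0+\frac{i+j}{p},\qquad y=x+\eta\qquad(0\leq i<p',\ 0\leq j<bc),\]
and let $\bar x$ be the mean of $x$ over all $(i,j)$. Both $x$ and $2\bar x$ are at most $(p'+bc)/p<1+bc/p\leq\frac32$, so Lemma \ref{lma:compare} applies to every pair. The mean of $\beta(y)+\gamma(y)-\alpha(x)$ is at most $\frac18$, by Lemma \ref{lma:delta}(a). But the mean of $P(x)-P(y)$ is
\[\frac\eta2(3-\eta-2\bar x)>\frac12\left(\eta(2-\eta)-\frac12\right)>\frac12\left(\frac34-\frac12\right)=\frac18,\]
a contradiction.

{\em Step 2: $p'$ equals $b$ or $c$.} Choose $0<\nu<p'$ with $e'\nu\equiv p\bmod p'$, so that $q'\equiv3p/\nu\bmod p'$. Put $x_k=\nu/(pp')+k/p$. By Step 1 we may take $x=y=x_k$ in Lemma \ref{lma:compare}, and so
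\begin{equation}\label{eq:pointwise}
\alpha(x_k)\leq\beta(x_k)+\gamma(x_k)
\end{equation}
for $0\leq k<bc$. By periodicity this holds for all $k$. Let $w$ be an inverse of $p^2$ modulo $bc$. Since $e'p'x_k\equiv1\bmod p'$, taking means gives
\[\phi(1/p')\geq\phi(t_b)+\phi(t_c),\qquad t_b=\left\{\frac{w\nu c}{p'}\right\},\quad t_c=\left\{\frac{w\nu b}{p'}\right\}.\]
The numbers $t_b$ and $t_c$ are not both zero, because $w\nu$ is prime to $p'$ and $b$ is prime to $c$. Every multiple $t\in(0,1)$ of $1/p'$ has $\phi(t)\geq\phi(1/p')>0$, with equality only for $t\equiv\pm1/p'$. So one of the two numbers is zero, the other is $\pm1/p'$ modulo $1$, and \eqref{eq:pointwise} is an equality for every $k$.

The two cases are symmetric, so suppose that $t_c=0$. Then $\gamma(x_k)=0$, and hence $\alpha(x_k)=\beta(x_k)$, for all $k$. By Lemma \ref{lma:delta}(b) these sequences have least periods $p'$ and $b$. Therefore $p'=b$. Finally, $t_b\equiv\pm1/b$ says that $\nu c\equiv\pm p^2\equiv\mp c^2\bmod b$. So $\nu\equiv\mp c$ and $q'\equiv\mp3p/c\bmod p'$.
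\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:one}, the largest $p_i$ belongs to a Markov triple $(p,b,c)$, and its $q_i$ is $\pm3c/b\equiv\mp3b/c$ modulo $p$. The remaining $p_i$ are distinct by Lemma \ref{lma:top}(a). By Theorem \ref{thm:two} they lie in $\{b,c\}$, and their $q_i$ have the stated values. This gives $N\leq3$, together with A, B and C.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABEHS} N.~Adaloglou, J.~Brendel, J.~Evans, J.~Hauber and F.~Schlenk, {\em Markov staircases}, arXiv:2509.03224.

\bibitem{Aigner} M.~Aigner, {\em Markov's theorem and 100 years of the uniqueness conjecture}, Springer, 2013.

\bibitem{CFM} G.~Cavalcanti, M.~Fern\'andez and V.~Mu\~noz, {\em Symplectic resolutions, Lefschetz property and formality}, Adv. Math. 218 (2008), 576--599.

\bibitem{Dolgachev} I.~Dolgachev, {\em Weighted projective varieties}, Lecture Notes in Math. 956, Springer, 1982, 34--71.

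\bibitem{DLP} J.-M.~Dr\'ezet and J.~Le Potier, {\em Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.

\bibitem{ES} J.~D.~Evans and I.~Smith, {\em Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. 22 (2018), 1143--1180.

\bibitem{HP} P.~Hacking and Y.~Prokhorov, {\em Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010), 169--192.

\bibitem{JP} W.~Jo and J.~Park, {\em Symplectic $\QQ$-homology projective planes with rational double points}, arXiv:2611.36352.

\bibitem{Kh} T.~Khodorovskiy, {\em Symplectic rational blow-up}, arXiv:1303.2581.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, {\em The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994), 797--808.

\bibitem{LL} T.-J.~Li and A.~Liu, {\em General wall crossing formula}, Math. Res. Lett. 2 (1995), 797--810.

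\bibitem{LP} P.~Lisca and A.~Parma, {\em On almost complex embeddings of rational homology balls}, arXiv:2011.01784.

\bibitem{Manetti} M.~Manetti, {\em Normal degenerations of the complex projective plane}, J. Reine Angew. Math. 419 (1991), 89--118.

\bibitem{MS} D.~McDuff and D.~Salamon, {\em A survey of symplectic $4$-manifolds with $b^+=1$}, Turkish J. Math. 20 (1996), 47--60.

\bibitem{Reid} M.~Reid, {\em Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem{Springborn} B.~Springborn, {\em The worst approximable rational numbers}, arXiv:2209.15542.

\bibitem{Taubes} C.~H.~Taubes, {\em More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\bibitem{Veselov} A.~P.~Veselov, {\em Markov fractions and the slopes of the exceptional bundles on $\PP^2$}, arXiv:2501.06779.

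\end{thebibliography}

\end{document}
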